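\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lh}{\mathfrak{L}_h}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
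\renewcommand{\Im}{\operatorname{Im}}

\title{Magnetic WKB Constructions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnaillie-No\"el, H\'erau and Raymond obtained WKB expansions for the lowest eigenpairs of $D_t^2+(hD_s+A_1(s,t))^2$ when the ground energy of the operator symbol has a non degenerate well. We give a short proof of their theorem. The eigenvalues are located by testing the eigenvalue equation against one corrector, whose relative error is small on a whole spectral subspace of the effective oscillator. This requires no Agmon estimate, no bound on phase space moments and no pseudodifferential calculus. The phase and the amplitudes are built as convergent power series in $s$. The potential no longer has to be polynomial for the eigenvalues to be identified. The Schwartz property of the amplitudes needs a growth condition that the original statement omits, as we show by a counterexample.
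\end{abstract}

\paragraph{Keywords.} Magnetic Laplacian, WKB expansion, Born--Oppenheimer approximation, corrector.
\paragraph{MSC classification.} 35P15, 35J10, 81Q20.

\section{Motivation and main results}

\subsection{Context and motivation}

\subsubsection{The magnetic Born--Oppenheimer problem}
Let $A_1$ and $A_2$ be smooth functions on $\R^m_s\times\R^d_t$, with values in $\R^m$ and $\R^d$, and let $D=-i\nabla$. We study, as $h\to0$, the bottom of the spectrum of
\[
\Lh=(hD_s+A_1(s,t))^2+(D_t+A_2(s,t))^2\qquad\text{on }L^2(\R^{m+d}).
\]
Freezing the slow variables at $X=(x,\xi)\in\R^{2m}$ gives the operator
\[
\M_X=(\xi+A_1(x,t))^2+(D_t+A_2(x,t))^2\qquad\text{on }L^2(\R^d),
\]
and we set $\mu(X)=\inf\operatorname{sp}(\M_X)$. The main theorem of \cite{BHR16} states that, if $A_2=0$ and $\mu$ has a non degenerate well, the lowest eigenvalues of $\Lh$ are simple and come with WKB quasimodes $a(s,t;h)\e^{-\Phi(s)/h}$. This is a magnetic counterpart of the construction of Helffer and Sj\"ostrand \cite{HS84}.

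\subsubsection{Known proofs}
Quasimodes produce eigenvalues, and the main difficulty is to show that they produce all of them. The inequality $\Lh\geq\mu(s,hD_s)$, whose analogue settles the localization in the electric case, is not available.

In \cite{BHR16} (see also \cite{Ray}) the lower bound is proved for polynomial potentials. The argument uses Agmon estimates, microlocalization, an anti-Wick reordering, commutator bounds for the first two phase space moments of the eigenfunctions, and a corrected Feshbach projection. Later works reduce such operators to scalar pseudodifferential ones, through a Grushin problem \cite{Mar07,Ker18,BHR22} or through superadiabatic projectors \cite{BFRV}. These methods reach higher in the spectrum. They rely on a calculus of bounded operator valued symbols, so $\Lh$ must first be truncated by means of localization estimates, and the scalar operator must then be analyzed.

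We show that for the bottom of the well it is enough to know that the eigenfunctions concentrate, with no rate at all.

\subsection{Main results and strategy of the proofs}

\subsubsection{Spectrum in a simple well}
The three assumptions below are those of \cite{BHR16}.

\begin{assumption}\label{A1}
The function $\mu$ is continuous. It attains its minimum $\mu_0$ at a single point $X_0=(x_0,\xi_0)$, this minimum is non degenerate, and $\liminf_{|X|\to\infty}\mu>\mu_0$. For real $X$ near $X_0$, $\mu(X)$ is a simple eigenvalue. For complex $X$ near $X_0$, $\M_X$ extends to a holomorphic family of type (A): the operators are closed on a fixed domain $\D$, and $X\mapsto\M_Xv$ is holomorphic for each $v\in\D$.
\end{assumption}

Let $Y=(Y_1,\dots,Y_{2m})=(s,hD_s)$. The effective oscillator is
\[
H_h=\tfrac12\sum_{j,k}\partial_j\partial_k\mu(X_0)\,Y_jY_k\qquad\text{on }L^2(\R^m).
\]
By scaling, its eigenvalues are $he_1\leq he_2\leq\dots$, where the $e_k>0$ do not depend on $h$.

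\begin{assumption}\label{A2}
The $e_k$ are pairwise distinct.
\end{assumption}

\begin{assumption}\label{A3}
There are $R_0>0$ and $\mu_0^*>\mu_0$ such that, for small $h$, $\langle\Lh\psi,\psi\rangle\geq\mu_0^*\|\psi\|^2$ for all $\psi\in C_c^\infty(\{|(s,t)|>R_0\})$.
\end{assumption}

Scalar products are linear in their first argument. If $u_X$ is a normalized ground state of $\M_X$ depending smoothly on $X$, we set
\[
\beta=\sum_{j=1}^m\Im\big\langle(\M_X-\mu_0)\partial_{\xi_j}u_X,\partial_{x_j}u_X\big\rangle\Big|_{X=X_0}.
\]
When $A_2=0$ one can take $u_X$ real, so that $\beta=0$.

\begin{theorem}\label{thm:well}
Under Assumptions \ref{A1}--\ref{A3}, let $n\geq1$. For small $h$, the $n$-th eigenvalue of $\Lh$ exists, is simple, and satisfies
\[
\lambda_n(h)=\mu_0+(e_n+\beta)h+\Oc(h^{3/2}).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.10]{BHR16} this is stated for polynomial potentials, with remainder $o(h)$ and without $\beta$. The constant $\beta$ is the Rammal--Wilkinson term of adiabatic theory \cite{Teu03}. It cannot be dropped when $A_2\neq0$ (Section \ref{sec:beta}), in agreement with the shift mentioned in \cite[Remark 1.15]{BHR16}.
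\end{remark}

\paragraph{Strategy of the proof of Theorem \ref{thm:well}.}
We take the two-scale quasimode $Jf$ of \cite[Proposition 2.1]{BHR16} and let its profile $f$ range over the whole spectral subspace $\{H_h\leq\delta^2\}$, whose dimension grows as $h\to0$. On this subspace the error is at most $C\delta\|H_hf\|$. Pairing a true eigenfunction with $Jf$ then shows that its component in the subspace is, up to $\Oc(\delta)$, a single eigenmode of $H_h$. Since $\delta$ is fixed, qualitative concentration disposes of the other component.

Testing an equation against corrected functions is the method of oscillating test functions in homogenization. Allaire and Palombaro \cite{AP06} use it, with a fixed profile, at a critical point of a Bloch band. Estimates uniform near a spectral threshold are in the spirit of \cite{BS04}. Our contribution is to use the uniform estimate in place of the lower bound.

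\subsubsection{WKB expansions}

\begin{theorem}\label{thm:wkb}
Let $A_2=0$ and let Assumptions \ref{A1}--\ref{A3} hold. There are a neighborhood $\V$ of $x_0$, an analytic function $\Phi:\V\to\C$ with $\Re\Hess\Phi(x_0)>0$, and $\eps>0$, such that the following holds for every $n\geq1$.
\begin{enumerate}
\item[(i)] $\lambda_n(h)\sim\sum_{j\geq0}\lambda_{n,j}h^j$, with real coefficients, $\lambda_{n,0}=\mu_0$ and $\lambda_{n,1}=e_n$. For some $c_0>0$ and all small $h$, the simple eigenvalue $\lambda_n(h)$ is the only point of the spectrum within distance $c_0h$ of $\lambda_{n,0}+\lambda_{n,1}h$.
\item[(ii)] There are $a_{n,j}\in C^\infty(\V\times\R^d)$, with $a_{n,0}\not\equiv0$, such that any Borel sum $a_n\sim\sum_{j\geq0}a_{n,j}h^j$ satisfies
\[
(\Lh-\lambda_n(h))\big(a_n\e^{-\Phi/h}\big)=\Oc(h^\infty)\,\e^{-\Phi/h}.
\]
The factor $\Oc(h^\infty)$ is meant locally uniformly, with all its derivatives.
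\item[(iii)] Each $\e^{\eps\langle t\rangle}\partial_s^\alpha a_{n,j}(s,\cdot)$ is bounded in $L^2(\R^d)$ for $s\in\V$. If every derivative of $A_1$ (order zero included) is polynomially bounded in $t$, uniformly for $s\in\V$, then $a_{n,j}(s,\cdot)$ is in the Schwartz class, uniformly for $s\in\V$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.12]{BHR16}. There, $A_1$ is real analytic, and it is polynomial in the assertion of simplicity. We need neither hypothesis, since Assumption \ref{A1} contains all the analyticity we use. One clause differs in the other direction: \cite{BHR16} asserts the Schwartz property with no growth condition. In that generality it is false (Section \ref{sec:schwartz}). The condition in (iii) covers polynomials and all the potentials $\gamma(s)t^{k+1}$.
\end{remark}

\paragraph{Strategy of the proof of Theorem \ref{thm:wkb}.}
The Ansatz and the reduction to scalar eikonal and transport equations are those of \cite{BHR16}. The quadratic part of the phase comes from the positive Lagrangian plane of \cite{Sjo74}. We then solve both equations using one fact: the inverse of $\sum\theta_jz_j\partial_{z_j}$, with all $\theta_j>0$, gains a derivative on power series. This is the mechanism of Poincar\'e's linearization theorem \cite[Chapter 5]{Arn88}, and it replaces the complex stable manifold theorem. See \cite{Del19} for a holomorphic WKB construction in the Toeplitz setting.

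\subsection{Organization of the paper}
Theorem \ref{thm:well} is proved in Section \ref{sec:well} and Theorem \ref{thm:wkb} in Section \ref{sec:wkb}. Neither proof uses any result of \cite{BHR16}. Section \ref{sec:ex} contains the two examples announced above.

\section{Simple magnetic wells}\label{sec:well}

\subsection{Preliminaries}
After a translation and the gauge transform $\e^{i\xi_0\cdot s/h}$, we may assume that $X_0=0$. We write $Q_h$ and $q_X$ for the quadratic forms of $\Lh$ and $\M_X$, and we take $h\leq1$. Three classical facts will be used.

First, a magnetic Schr\"odinger operator with smooth potentials and non negative electric term is essentially self-adjoint on $C_c^\infty$, so its domain is the maximal one. By Persson's theorem, its essential spectrum starts at the limit of its Dirichlet ground energies outside large balls \cite{CFKS}. Hence the spectrum of $\Lh$ below $\mu_0^*$ is discrete. The same is true of $\M_0$: apply Assumption \ref{A3} to $h^{-m/4}g(s/\sqrt h)v(t)$, with $g\in C_c^\infty$ and $v\in C_c^\infty(\{|t|>R_0\})$, and let $h\to0$.

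Second, give $\D$ the graph norm of $\M_0$. Then $X\mapsto\M_X$ is holomorphic near $0$ with values in $\mathcal L(\D,L^2)$. The eigenvalue $\mu(X)$ and its rank one Riesz projection $\Pi_X$ are holomorphic, and the rest of the spectrum stays away from $\mu_0$ \cite[Chapter VII]{Kato}. We fix a normalized ground state $u_0$ of $\M_0$.

Third, let $p$ be the quadratic part of $\mu$ at $0$. By Williamson's theorem there are real linear symplectic coordinates $(y,\eta)$ in which
\begin{equation}\label{eq:will}
p=\tfrac12\sum_{j=1}^m\theta_j(y_j^2+\eta_j^2),\qquad\theta_j>0,
\end{equation}
and this change of coordinates is implemented by a unitary operator preserving the Schwartz class \cite[Theorems 21.5.3 and 18.5.9]{Hor}. The $e_k$ are thus the numbers $\theta\cdot\alpha+\frac12\sum\theta_j$, $\alpha\in\N^m$. Each $Y_j$ is a combination of creation and annihilation operators, so that, uniformly in $h$,
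\begin{equation}\label{eq:words}
\|Y_{j_1}\cdots Y_{j_k}f\|\leq C_k\|H_h^{k/2}f\|.
\end{equation}
We denote by $P_\delta$ the spectral projection of $H_h$ on $[0,\delta^2]$.

\subsection{A uniform corrector}

\begin{proposition}\label{prop:J}
There are linear maps $J=J_h:\mathcal S(\R^m)\to\operatorname{Dom}(\Lh)$ and a constant $C$ such that, for all $h,\delta\in(0,1]$ and all $f$ in the range of $P_\delta$,
\begin{align}
\|Jf-f\otimes u_0\|&\leq C\delta\|f\|,\label{eq:J1}\\
\|(\Lh-\mu_0-\beta h)Jf-(H_hf)\otimes u_0\|&\leq C\delta\|H_hf\|.\label{eq:J2}
\end{align}
\end{proposition}

\begin{proof}
For $1\leq j,k\leq 2m$, let $\M_j$ and $\M_{jk}$ be the first and second derivatives of $\M_X$ at $0$. Since $\langle\M_ju_0,u_0\rangle=\partial_j\mu(0)=0$, we can choose $v_j\in\D$, and then $v_{jk}\in\D$ and $c_{jk}\in\C$, such that
\begin{equation}\label{eq:cell}
(\M_0-\mu_0)v_j+\M_ju_0=0,\qquad
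(\M_0-\mu_0)v_{jk}+\M_jv_k+\tfrac12\M_{jk}u_0=c_{jk}u_0.
\end{equation}
Here $v_j=\partial_ju_X|_{X=0}$ modulo $u_0$, and
\[
c_{jk}=\tfrac12\langle\M_{jk}u_0,u_0\rangle-\langle(\M_0-\mu_0)v_k,v_j\rangle.
\]
This matrix is Hermitian, and second order perturbation theory gives $\Re c_{jk}=\frac12\partial_j\partial_k\mu(0)$. As $[s_j,hD_{s_j}]=ih$, it follows that $\sum c_{jk}Y_jY_k=H_h+\beta h$.

Take $\chi\in C_c^\infty(\R^m)$ with small support and equal to $1$ near $0$, and set
\[
Jf=\chi(s)\Big(f\otimes u_0+\sum_jY_jf\otimes v_j+\sum_{j,k}Y_jY_kf\otimes v_{jk}\Big).
\]
Call $Y_{j_1}\cdots Y_{j_k}f$ a word of length $k$. By \eqref{eq:words}, its norm is at most $C_k\delta\|f\|$ if $k\geq1$, and at most $C_k\delta\|H_hf\|$ if $k\geq3$. Since $|1-\chi|\leq C|s|$, this gives \eqref{eq:J1}.

We have $\Lh=\M_{(s,0)}+hD_s\cdot A_1+A_1\cdot hD_s+(hD_s)^2$. Both $\M_{(s,0)}$ and $A_1(s,\cdot)=\frac12\nabla_\xi\M_{(s,0)}$ are analytic near $s=0$ with values in $\mathcal L(\D,L^2)$. In particular $\Lh Jf\in L^2$, so $Jf$ is in the domain. Taylor's formula gives
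\begin{gather*}
(\Lh-\mu_0)\chi=\M_0-\mu_0+\sum_j\M_jY_j+\tfrac12\sum_{j,k}\M_{jk}Y_jY_k+\mathcal R,\\
\mathcal R=\Oc(|s|^3)+\Oc(h|s|)+\Oc(|s|^2)\cdot hD_s+\Oc(|s|)(hD_s)^2,
\end{gather*}
where the coefficients are estimated in $\mathcal L(\D,L^2)$ for all $s\in\R^m$. The cutoff contributes only to $\mathcal R$, because it equals $1$ near $0$. Now apply this identity to the bracket defining $Jf$. By \eqref{eq:cell}, the words of length $0$ and $1$ cancel, and those of length $2$ add up to $(H_h+\beta h)f\otimes u_0$. Since $h=i[Y_{m+1},Y_1]$, all other terms are bounded by words of length $3$ to $5$, hence by $C\delta\|H_hf\|$. Finally, \eqref{eq:J1} and $H_h\geq e_1h$ give $h\|Jf-f\otimes u_0\|\leq C\delta\|H_hf\|$, and \eqref{eq:J2} follows.
\end{proof}

\subsection{Qualitative concentration}

\begin{lemma}\label{lem:conc}
Fix $M\in\R$ and $\delta>0$. Let $\psi$ be a normalized eigenfunction of $\Lh$ with eigenvalue $\lambda\leq\mu_0+Mh$, and let $\phi(s)=\langle\psi(s,\cdot),u_0\rangle$. Then, as $h\to0$ and uniformly in $(\lambda,\psi)$,
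\[
\|\psi-\phi\otimes u_0\|\to0,\qquad\|\phi-P_\delta\phi\|\to0.
\]
\end{lemma}

\begin{proof}
There is $c>0$ such that, for all $X\in\R^{2m}$ and $v\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:fibre}
q_X(v)-\mu_0\|v\|^2\geq c\min(|X|^2,1)\|v\|^2+c\|v-\Pi_0v\|^2.
\end{equation}
Indeed, the left side controls the first term by Assumption \ref{A1}. Away from $X=0$, the first term controls the second. Near $X=0$, the left side also controls $\|v-\Pi_Xv\|^2$, and $\|\Pi_X-\Pi_0\|\leq C|X|$.

Choose $g\in C_c^\infty(\{|s|<1\})$ with $\|g\|=1$, and put $g_h(s)=h^{-m/4}g(s/\sqrt h)$. The windowed Fourier transform
\[
\F w(x,\xi,t)=(2\pi h)^{-m/2}\int\e^{-is\cdot\xi/h}g_h(s-x)w(s,t)\dd s
\]
is an isometry from $L^2(\R^{m+d})$ into $L^2(\R^{2m+d})$, and it commutes with $D_t$ and $\Pi_0$. For $w\in C_c^\infty$ and smooth $F(s,t)$, Plancherel's formula gives
\begin{equation}\label{eq:F}
\|\F(hD_sw)-\xi\F w\|\leq C\sqrt h\|w\|,\qquad
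\|\F(Fw)-F(x,t)\F w\|\leq\sqrt h\sup|\nabla_sF|\,\|w\|,
\end{equation}
the supremum being taken within distance $1$ of the support of $w$. Define a seminorm $\Nn\leq\sqrt2\|\cdot\|$ by
\[
\Nn(w)^2=\int\min(|X|^2,1)\|\F w(X,\cdot)\|^2\dd X+\|w-\Pi_0w\|^2.
\]

We claim that $\Nn(\psi)\to0$. For large $R$, take a smooth partition $\chi_R^2+\tilde\chi_R^2=1$ of $\R^{m+d}$ by non negative functions with gradients $\Oc(1/R)$. We require $\chi_R=1$ on the ball of radius $R$, and $\chi_R=0$ outside the ball of radius $2R$. The IMS formula reads
\[
Q_h(\chi_R\psi)+Q_h(\tilde\chi_R\psi)\leq\lambda+CR^{-2}.
\]
In particular $Q_h(w)$ is bounded for $w=\chi_R\psi\in C_c^\infty$. Applying \eqref{eq:F} with $F=A_1$ and $F=A_2$, we obtain $\int q_X(\F w(X,\cdot))\dd X\leq Q_h(w)+C_R\sqrt h$. With \eqref{eq:fibre} and Assumption \ref{A3}, this yields
\[
c\,\Nn(\chi_R\psi)^2+(\mu_0^*-\mu_0)\|\tilde\chi_R\psi\|^2\leq Mh+CR^{-2}+C_R\sqrt h.
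\]
Since $0\leq1-\chi_R\leq\tilde\chi_R$, we get $\limsup_{h\to0}\Nn(\psi)\leq C/R$. As $R$ is arbitrary, the claim follows, and with it the first assertion.

Let $\tilde\psi=\F^*\mathbf 1_{|X|\leq1}\F\psi$, so that $\|\psi-\tilde\psi\|\leq\Nn(\psi)$. For $w\in C_c^\infty$, \eqref{eq:F} gives
\[
|\langle\tilde\psi,Y_jw\rangle|=|\langle\mathbf 1_{|X|\leq1}\F\psi,\F Y_jw\rangle|\leq\big(\Nn(\psi)+C\sqrt h\big)\|w\|.
\]
Hence $\|Y_j\tilde\psi\|\to0$ for each $j$, and therefore $\|H_h^{1/2}\tilde\psi\|\to0$. Letting $P_\delta$ act in the variable $s$, we conclude that
\[
\|\phi-P_\delta\phi\|\leq\|\psi-P_\delta\psi\|\leq\|\psi-\tilde\psi\|+\delta^{-1}\|H_h^{1/2}\tilde\psi\|\to0.\qedhere
\]
\end{proof}

\subsection{Spectral gap: proof of Theorem \ref{thm:well}}
Let $(f_k)$ be an orthonormal basis of $L^2(\R^m)$ with $H_hf_k=he_kf_k$. Proposition \ref{prop:J}, with $f=f_k$ and $\delta=\sqrt{he_k}$, and the spectral theorem show that $\Lh$ has an eigenvalue $\mu_0+(e_k+\beta)h+\Oc(h^{3/2})$ for each fixed $k$. It remains to show that there is no other.

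Fix $M\in(e_n,e_{n+1})$. Let $\psi$ be a normalized eigenfunction with eigenvalue $\lambda=\mu_0+(E+\beta)h$, where $E\leq M$, and let $\phi$ be as in Lemma \ref{lem:conc}. For $f$ in the range of $P_\delta$ we have $\langle\psi,(\Lh-\lambda)Jf\rangle=0$. So \eqref{eq:J1} and \eqref{eq:J2} give
\[
|\langle\phi,(H_h-Eh)f\rangle|\leq C\delta\big(\|H_hf\|+|E|h\|f\|\big)\leq2C\delta\|(H_h+|E|h)f\|.
\]
The operator $H_h+|E|h$ maps the range of $P_\delta$ onto itself. The inequality therefore says that
\[
\|BP_\delta\phi\|\leq2C\delta,\qquad\text{where }B=(H_h-Eh)(H_h+|E|h)^{-1}.
\]
Since $\|B\|\leq1$, Lemma \ref{lem:conc} gives $\limsup_{h\to0}\|B\phi\|\leq2C\delta$ for every $\delta\in(0,1]$. Thus, uniformly in $(\lambda,\psi)$,
\begin{equation}\label{eq:key}
\sum_k\Big(\frac{e_k-E}{e_k+|E|}\Big)^2|\langle\psi,f_k\otimes u_0\rangle|^2\to0,
\qquad
\sum_k|\langle\psi,f_k\otimes u_0\rangle|^2\to1.
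\end{equation}

Take $r>0$ so small that the intervals $I_k=(e_k-r,e_k+r)$, $k\leq n+1$, are disjoint and avoid $M$. If $E\notin I_k$, then $|e_k-E|/(e_k+|E|)\geq r/(r+2M)$; the quotient equals $1$ when $E\leq0$. So \eqref{eq:key} forces, for small $h$, that $E\in I_k$ for exactly one $k\leq n$, and that $|\langle\psi,f_k\otimes u_0\rangle|^2>\frac12$. By Bessel's inequality, two orthonormal eigenfunctions cannot satisfy this with the same $k$. Counted with multiplicity, the eigenvalues up to $\mu_0+(M+\beta)h$ are therefore exactly the $n$ found above. \qed

\section{Magnetic WKB constructions}\label{sec:wkb}
From now on $A_2=0$, and we keep the normalization $X_0=0$.

\subsection{The eikonal equation}
For a power series $f=\sum f_\alpha z^\alpha$, let $\|f\|_r=\sum|f_\alpha|r^{|\alpha|}$. This is a Banach algebra norm.

\begin{proposition}\label{prop:eik}
There is a holomorphic function $\Phi=\Oc(|s|^2)$ near $0\in\C^m$ such that
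\[
\mu(s,i\nabla\Phi(s))=\mu_0,\qquad\Re\Hess\Phi(0)>0.
\]
Let $V(s)=-i(\nabla_\xi\mu)(s,i\nabla\Phi(s))$. In suitable complex linear coordinates $z$, the linear part of the vector field $V\cdot\nabla$ is $\Theta=\sum\theta_jz_j\partial_{z_j}$.
\end{proposition}

\begin{proof}
In the coordinates \eqref{eq:will}, consider $\Lambda=\{\eta=iy\}\subset\C^{2m}$. Both $p$ and the symplectic form vanish on $\Lambda$. Real symplectic maps preserve $\Im(\xi\cdot\bar x)$, so $\Im(\xi\cdot\bar x)=|y|^2$ on $\Lambda$. Hence $\Lambda$ meets $\{x=0\}$ only at $0$, and $\Lambda=\{\xi=iZx\}$ with $Z$ symmetric and $\Re Z>0$. Put $\Phi_0(s)=\frac12Zs\cdot s$, and let $z_j(s)$ be the value of $y_j$ at $(s,iZs)$. The Hamiltonian flow of $p$ preserves $\Lambda$, where it reads $\dot y_j=i\theta_jy_j$ and $\dot x=\nabla_\xi p$. Therefore
\[
p(s,i\nabla\Phi_0)=0,\qquad-i(\nabla_\xi p)(s,i\nabla\Phi_0)\cdot\nabla=\Theta.
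\]

We look for $\Phi=\Phi_0+\varphi$ with $\varphi=\Oc(|z|^3)$. By the last two identities, the equation becomes $\Theta\varphi=G(z,\partial_z\varphi)$. Here $G(z,\zeta)$ is holomorphic near $0$, and is the sum of a quadratic form in $\zeta$ and of terms of degree at least $3$ in $(z,\zeta)$. With $f=\Theta\varphi$, we need a fixed point of
\[
f\longmapsto G(z,\partial_z\Theta^{-1}f)\qquad\text{in the set }\{f=\Oc(|z|^3):\ \|f\|_r\leq r^{5/2}\}.
\]
Since $\Theta z^\alpha=(\theta\cdot\alpha)z^\alpha$, we have $\|\partial_{z_j}\Theta^{-1}f\|_r\leq\|f\|_r/(\theta_jr)$. On this set, $\zeta=\partial_z\Theta^{-1}f$ thus vanishes to second order and $\|\zeta\|_r\leq Cr^{3/2}$. It follows that $G(z,\zeta)=\Oc(|z|^3)$, $\|G(z,\zeta)\|_r\leq Cr^3$ and $\|\partial_\zeta G(z,\zeta)\|_r\leq Cr^{3/2}$. For small $r$, the map preserves the set and has Lipschitz constant $Cr^{1/2}<1$, so it has a fixed point.
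\end{proof}

\subsection{The transport equation}
Let $\T=V\cdot\nabla+\frac12\operatorname{div}V$.

\begin{lemma}\label{lem:tr}
Let $U=\{|z_j|<r_0,\ 1\leq j\leq m\}$ with $r_0$ small enough. For any $n\geq1$, write $e_n=\theta\cdot\gamma+\frac12\sum\theta_j$ with $\gamma\in\N^m$.
\begin{enumerate}
\item[(a)] There is $b_0=z^\gamma+\Oc(|z|^{|\gamma|+1})$, holomorphic in $U$, with $(\T-e_n)b_0=0$.
\item[(b)] If $g$ is holomorphic in $U$, there are $c\in\C$ and $b$ holomorphic in $U$ with $(\T-e_n)b=g+cb_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:eik}, $\T-e_n=\Theta-\theta\cdot\gamma+K$, where $K=\Oc(|z|^2)\cdot\partial_z+\Oc(|z|)$ does not depend on $n$. Thus $K$ raises the order of vanishing, and $\|Kz^\alpha\|_r\leq Cr(1+|\alpha|)r^{|\alpha|}$ for small $r$. On Taylor coefficients, the equation $(\T-e_n)b=g$ reads
\[
\theta\cdot(\alpha-\gamma)\,b_\alpha=g_\alpha-(Kb)_\alpha,
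\]
and $(Kb)_\alpha$ involves only coefficients of degree less than $|\alpha|$. By Assumption \ref{A2}, $\theta\cdot(\alpha-\gamma)\neq0$ for $\alpha\neq\gamma$. Induction on $|\alpha|$ now solves (a) and (b) in formal series. In (b), $c$ is chosen to satisfy the equation of index $\gamma$.

It remains to see that a formal solution $b$ converges in $U$ whenever the right side $g$ does. Let $\theta_*=\min\theta_j$ and $S_N=\sum_{|\alpha|\leq N}(1+|\alpha|)|b_\alpha|r^{|\alpha|}$, with $r<r_0$. We have $|\theta\cdot(\alpha-\gamma)|\geq\frac12\theta_*(1+|\alpha|)$ for all but finitely many $\alpha$. Hence
\[
\tfrac12\theta_*S_N\leq C'+\|g\|_r+CrS_N,
\]
with $C'$ independent of $N$. If $Cr_0\leq\theta_*/4$, then $S_N$ is bounded.
\end{proof}

\subsection{WKB expansions}

\subsubsection{The operator symbol in weighted spaces}
Let $\rho=\e^{-\eps\langle t\rangle}$, $\mathcal H_\eps=\rho L^2(\R^d)$ and $\D_\eps=\rho\D$. As $\D\subset H^1$, we have $\D_\eps\subset\D$. Moreover $\rho^{-1}\M_X\rho-\M_X$ is a first order operator, independent of $X$, with coefficients $\Oc(\eps)$. (Identities of this kind are clear for real $X$ and extend by analyticity.) Let $\Gamma$ be a small circle around $\mu_0$. For small $\eps$ and $|X|$, a Neumann series shows that $\M_X-\lambda:\D_\eps\to\mathcal H_\eps$ is invertible for $\lambda\in\Gamma$. Therefore
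\[
\Pi_X=\frac{-1}{2\pi i}\oint_\Gamma(\M_X-\lambda)^{-1}\dd\lambda,\qquad
S_X=\frac{1}{2\pi i}\oint_\Gamma\frac{(\M_X-\lambda)^{-1}}{\lambda-\mu(X)}\dd\lambda
\]
are holomorphic with values in $\mathcal L(\mathcal H_\eps,\D_\eps)$, and $(\M_X-\mu(X))S_X=1-\Pi_X$.

Since $A_2=0$, the operators $\M_X$, $\Pi_X$ and $W_X=\frac12\nabla_\xi\M_X$ are symmetric for the bilinear pairing $(v,w)=\int vw\dd t$. For real $x$, $W_X$ is the multiplication by $\xi+A_1(x,\cdot)$. Take a real $w\in C_c^\infty$ with $\Pi_0w\neq0$, and let $u_X=\Pi_Xw/(\Pi_Xw,\Pi_Xw)^{1/2}$. This eigenfunction is holomorphic near $0$ with values in $\D_\eps$, and
\begin{equation}\label{eq:FH}
(u_X,u_X)=1,\qquad\Pi_X=(u_X,\cdot)\,u_X,\qquad\nabla_\xi\mu(X)=2(u_X,W_Xu_X).
\end{equation}
The last identity is obtained by differentiating the eigenvalue equation and pairing with $u_X$.

\subsubsection{Construction of the amplitudes}
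Write $u$, $W$, $S$ for the above objects at $X=(s,i\nabla\Phi(s))$, $s\in U$, with $r_0$ small enough for them to be defined. Then
\[
L:=\e^{\Phi/h}\Lh\e^{-\Phi/h}=L_0+hL_1+h^2D_s^2,\qquad L_0=\M_{(s,i\nabla\Phi(s))},\quad L_1=D_s\cdot W+W\cdot D_s.
\]
These operators send $\D_\eps$-valued holomorphic functions on $U$ to $\mathcal H_\eps$-valued ones. The eikonal equation gives $(L_0-\mu_0)u=0$ and $(L_0-\mu_0)SF=F$ whenever $(u,F)=0$. For a scalar function $b$, the symmetry of $W$ and \eqref{eq:FH} give
\begin{equation}\label{eq:L1}
(u,L_1(bu))=2(u,Wu)\cdot D_sb+b\,D_s\cdot(u,Wu)=\T b.
\end{equation}

Fix $n$ and drop it from the notation for $a_{n,j}$ and $\lambda_{n,j}$, writing $a_j$ and $\ell_j$. We construct holomorphic functions $a_j:U\to\D_\eps$ and numbers $\ell_j\in\C$ such that, for each $k$, the polynomials $a^{[k]}=\sum_{j\leq k}a_jh^j$ and $\ell^{[k]}=\sum_{j\leq k+1}\ell_jh^j$ satisfy
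\begin{equation}\label{eq:ind}
(L-\ell^{[k]})a^{[k]}=h^{k+1}F+h^{k+2}F'+\cdots,\qquad(u,F)=0.
\end{equation}
For $k=0$, take $a_0=b_0u$, $\ell_0=\mu_0$ and $\ell_1=e_n$. Then $(u,F)=(\T-e_n)b_0=0$ by \eqref{eq:L1}. Given \eqref{eq:ind}, set $a_{k+1}=bu-SF$ and $\ell_{k+2}=c$. This cancels the term in $h^{k+1}$. The new coefficient of $h^{k+2}$, paired with $u$, equals
\[
(\T-e_n)b-cb_0+\big(u,F'-(L_1-e_n)SF\big).
\]
Lemma \ref{lem:tr}(b) provides $b$ and $c$ for which it vanishes. This completes the induction.

\subsection{Proof of Theorem \ref{thm:wkb}}
Let $\V$ be a real ball centered at $0$, relatively compact in $U$, on which $\Re\Phi\geq c|s|^2$. It does not depend on $n$.

\paragraph{Eigenvalues.}
Take $\chi\in C_c^\infty(\V)$ equal to $1$ near $0$, and let $\psi_k=\chi\e^{-\Phi/h}a^{[k]}$. The commutator with $\chi$ is exponentially small, so \eqref{eq:ind} gives $\|(\Lh-\ell^{[k]})\psi_k\|=\Oc(h^{k+1})$.

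To bound $\|\psi_k\|$ from below, expand $a^{[k]}(\sqrt h\sigma,\cdot)$ in powers of $\sqrt h$ for $|\sigma|\leq1$. The coefficients are $L^2(\R^d)$-valued polynomials in $\sigma$. That of $h^{|\gamma|/2}$ is not zero, because its part of degree $|\gamma|$ comes from $a_0$ alone and equals $z(\sigma)^\gamma u(0)$. Since $\Phi(\sqrt h\sigma)/h$ is bounded, we get $\|\psi_k\|\geq c_kh^\kappa$, where $\kappa=m/4+|\gamma|/2$ does not depend on $k$.

By the spectral theorem, $\ell^{[k]}$ is within $\Oc(h^{k+1-\kappa})$ of a point of the spectrum. For large $k$ this point is $\mu_0+e_nh+\Oc(h^2)$, so it is $\lambda_n(h)$ by Theorem \ref{thm:well}. Hence $\lambda_n(h)\sim\sum\ell_jh^j$. The $\ell_j$ are real because $\lambda_n(h)$ is. The rest of (i) is Theorem \ref{thm:well}, applied to the indices up to $n+1$.

\paragraph{Amplitudes.}
The first assertion of (iii) holds because $a_j$ is holomorphic with values in $\D_\eps$. Take the coefficient of $h^j$ in \eqref{eq:ind} and differentiate it in $s$. For $s\in\V$, this expresses $\Delta_t\partial_s^\alpha a_j$ as a finite sum of functions $\partial_s^{\alpha'}a_l$, $l\leq j$, multiplied by polynomials in the derivatives of $A_1$ and $\Phi$. We use the interior estimate
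\[
\|v\|_{H^{q+2}(B(t,1))}\leq C_q\big(\|\Delta v\|_{H^q(B(t,2))}+\|v\|_{L^2(B(t,2))}\big).
\]
By induction on $q$, each $\partial_s^\alpha a_j(s,\cdot)$ is bounded in $H^q_{\rm loc}$, uniformly for $s\in\V$. So the $a_j$ are smooth, and (ii) follows from \eqref{eq:ind} and (i). Under the growth condition, the same induction gives $\|\partial_s^\alpha a_j(s,\cdot)\|_{H^q(B(t,1))}=\Oc(\langle t\rangle^{-N})$ for all $q$ and $N$. By the Sobolev embedding, this is the Schwartz property.

In the original variables and gauge, the phase is $\Phi(s-x_0)-i\xi_0\cdot(s-x_0)$, which has the same Hessian. \qed

\section{Two examples}\label{sec:ex}
This section is not used in the proofs. Let $m=d=1$ and $A^0(s,t)=-(1+s^2)t^2/2$. The Montgomery operator $\Lh^0=D_t^2+(hD_s+A^0)^2$ satisfies Assumptions \ref{A1}--\ref{A3}, by \cite[Proposition 4.2]{BHR16}.

\subsection{The Schwartz property needs a growth condition}\label{sec:schwartz}
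Take $A_2=0$ and the real analytic potential $A_1=A^0+\tau\sin(\e^{t^6})$, with $\tau>0$ small. On unit vectors, the square roots of $Q_h$ and $q_X$ change by at most $\tau$. Moreover $\M_X$ is a family of type (A) in $(X,\tau)$. So the three assumptions still hold.

For any WKB solution with $a_{n,0}\not\equiv0$, some $v=a_{n,0}(s,\cdot)\neq0$ solves
\[
v''=\big((\zeta+A_1(s,t))^2-\mu_0\big)v,\qquad\zeta=i\Phi'(s).
\]
Gronwall's lemma gives $|v|+|v'|\geq c\,\e^{-Ct^5}$ for $t\geq0$. Suppose that $v$ is a Schwartz function. Differentiating the equation shows that $v\,\partial_tA_1$ is bounded as $t\to+\infty$. Hence $v(t_k)=\Oc(\e^{-t_k^6})$ at the points $t_k=(\ln k\pi)^{1/6}$. As $t_{k+1}-t_k=\Oc(\e^{-t_k^6})$ and $v'$ is bounded, we get $v=\Oc(\e^{-t^6})$. Integrating the equation from $+\infty$ then gives $v'=\Oc(\e^{-t^6})$. This contradicts the lower bound.

\subsection{The constant $\beta$ can be non zero}\label{sec:beta}
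Take the polynomials $A_1=A^0$ and $A_2=st$. Then $\M_X$ is changed by conjugation with $\e^{ixt^2/2}$, so $\mu$ and the $e_n$ are those of $\Lh^0$. The family is still of type (A), since $tD_t$ and $t^2$ are relatively bounded. The gauge transform $\e^{ist^2/2}$ turns $\Lh$ into $D_t^2+(hD_s-(1+h+s^2)t^2/2)^2$. After a dilation of $s$ and $t$, this is $(1+h)^{2/3}\mathfrak L^0_{h'}$ with $h'=h(1+h)^{-5/6}$. Thus Assumption \ref{A3} holds too, and
\[
\lambda_n(h)=\mu_0+\big(e_n+\tfrac23\mu_0\big)h+\Oc(h^{3/2}).
\]
Here $\beta=\frac23\mu_0>0$.

\end{document}
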